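\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cond}{\mathfrak{c}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[Abelian extensions of function fields]{A short proof of equidistribution for abelian extensions of global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of He's asymptotic formula, including its leading constant, for abelian extensions of a global function field counted by conductor with local conditions. The local Fourier transforms count solutions of Kummer equations, so only Dedekind zeta functions and partial fractions are needed. We also find the exact family of tame groups for which the original statement fails, and show that it holds there once the averaging period is doubled.
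\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Malle's conjecture \cite{Malle} predicts the number of extensions with a given Galois group and bounded discriminant. One may also ask how often such extensions have prescribed completions. Wood \cite{Wood} answered this for abelian extensions of number fields ordered by conductor. Recently He \cite{He} treated all finite abelian groups over global function fields, allowing wild ramification, and computed the leading constant. This paper gives a short proof of He's theorems, with a correction that is necessary for one family of tame groups.

Let $k$ be a global function field of characteristic $p$ with constant field $\F_q$ and absolute Galois group $\Gamma_k$. Let $G=G_w\times G_t$ be a non-trivial finite abelian group, where $p\nmid |G_t|$ and $G_w=\prod_{i\geq1}C_{p^{e_i}}$, with $e_1\geq e_2\geq\dots$ and almost all $e_i=0$. Put $e=e_1$ and $f=e_2$, so that $f\geq 0$ is minimal with $p^fG_w$ cyclic. Define
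\[
a=p^{-e}+\sum_{i\geq1}(1-p^{-e_i}),\qquad J=\{j: 1\leq j\leq p^e,\ p^f\mid j\}.
\]
Let $\varepsilon=1$ if $G_w$ is cyclic (possibly trivial), that is, if $1\in J$. Let $\varepsilon=0$ otherwise. For $\alpha$ dividing $|G_t|$, put
\[
d(k,\alpha)=\frac{\#\{g\in G_t\text{ of order }\alpha\}}{[k(\mu_\alpha):k]},\qquad
D=\sum_{\alpha} d(k,\alpha),\qquad b=p^{e-f}D-\varepsilon\geq 1.
\]

For a place $v$, write $BG[k_v]=\Hom(\Gamma_{k_v},G)$, a countable discrete set. Let $\Phi$ and $\Phi_v$ denote the norms of the global and local conductors. For $W\subseteq\prod_vBG[k_v]$, we study
\[
N(k,G,W,q^M)=\#\{\varphi\in\Hom(\Gamma_k,G)\text{ surjective}: (\varphi_v)_v\in W,\ \Phi(\varphi)=q^M\}.
\]
This function oscillates with $M$, so it has to be averaged. The period used in \cite{He} is
\[
B_0=\begin{cases}
\gcd\bigl(\{j:2\leq j\leq p^e\}\cup\{[k(\mu_\ell):k]:\ell\text{ prime},\ \ell\mid |G_t|\}\bigr),&\text{if $G_w$ is cyclic},\\
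p^f,&\text{otherwise}.
\end{cases}
\]
We call $(k,G)$ \emph{exceptional} if all of the following hold:
\begin{itemize}
\item $|G|$ is even and prime to $p$;
\item the Sylow $2$-subgroup of $G$ is cyclic, of order dividing $q+1$;
\item $[k(\mu_\ell):k]$ is even for every odd prime $\ell$ dividing $|G|$.
\end{itemize}
Let $B=2$ for exceptional pairs and $B=B_0$ for all others, and set
\[
N_{av}(k,G,W,q^M)=\frac1B\sum_{j=0}^{B-1}\frac{N(k,G,W,q^{M+j})}{q^{aj}}.
\]
We drop $W$ from the notation when it is the whole space.

\begin{theorem}\label{easyED}
Let $S$ be a finite set of places, let $\psi_v\in BG[k_v]$ for $v\in S$, and put $W=\prod_{v\in S}\{\psi_v\}\times\prod_{v\notin S}BG[k_v]$. Then
\[
\lim_{M\to\infty}\frac{N_{av}(k,G,W,q^M)}{N_{av}(k,G,q^M)}
=\prod_{v\in S}\frac{\Phi_v(\psi_v)^{-a}}{\sum_{\chi\in BG[k_v]}\Phi_v(\chi)^{-a}}.
\]
\end{theorem}

This follows from the main theorem. To state it, put
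\[
L(s)=\zeta_k(s)^{-\varepsilon}\prod_{\alpha}\zeta_{k(\mu_\alpha)}(s)^{p^{e-f}d(k,\alpha)},\qquad
L^*=\lim_{s\to1}(s-1)^bL(s).
\]
Let $\lambda_v$ be the value at $s=1$ of the Euler factor of $L(s)$ at $v$. For $W_v\subseteq BG[k_v]$, put
\[
\tau_v(W_v)=\frac1{|G|}\sum_{\chi\in W_v}\Phi_v(\chi)^{-a}.
\]
A \emph{box} is a non-empty set $\prod_vW_v$ with $W_v=BG[k_v]$ for almost all $v$.

\begin{theorem}\label{main}
For every box $W$ we have
\[
N_{av}(k,G,W,q^M)\sim c(k,G,W)\,q^{aM}M^{b-1}\qquad\text{as }M\to\infty,
\]
where
\[
c(k,G,W)=\frac{(\log q)^b}{(b-1)!}\,\frac{|G|}{|\F_q^*\otimes G|}\,
\Bigl(\prod_{j\in J}\frac1j\Bigr)^{D}L^*\prod_v\lambda_v^{-1}\tau_v(W_v).
\]
The product over $v$ converges absolutely, and $c(k,G,W)>0$.
\end{theorem}

In particular, the Tamagawa measure $\tau_\Phi=L^*\prod_v\lambda_v^{-1}\tau_v$ is finite and non-zero.

\begin{theorem}\label{ED}
If the boundary of $W\subseteq\prod_vBG[k_v]$ has measure zero, then
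\[
\lim_{M\to\infty}\frac{N_{av}(k,G,W,q^M)}{N_{av}(k,G,q^M)}=\frac{\tau_\Phi(W)}{\tau_\Phi(\prod_vBG[k_v])}.
\]
\end{theorem}

\begin{remark}
For non-exceptional pairs, these results contain \cite[Thms.~1.1, 1.3 and 1.4]{He}. There $L(s)$ is written $\mathrm L(M_G,s)$ and $L^*$ is written as a residue. The factor $1/|G|$ at $v\notin S$ is missing from the statement of \cite[Thm.~1.3]{He}, but it appears in \cite[\S5]{He} and is needed for convergence.

For exceptional pairs we have $B_0=1$, and the theorems are \emph{false} with that period, because $N(k,G,q^M)=0$ for every odd $M$ (Proposition~\ref{parity}). The simplest case is $G=C_2$ with $p$ odd, where this vanishing is the classical fact that the branch divisor of a double cover has even degree. Thus we change the statement exactly in the cases where it fails.
\end{remark}

\subsection{Outline of the proof}
As usual, class field theory writes the generating series as a finite sum of Euler products. If $G=\prod_iC_{n_i}$, these are indexed by tuples $x=(x_i)$ of $S$-units. We treat all of them at once by means of the equations
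\begin{equation}\label{kummer}
y_i^{n_i}=x_i.
\end{equation}
Up to the factor $1-q_v^{-s}$, the Euler factor at $v$ is the generating series for the number of solutions of \eqref{kummer} modulo powers of a uniformiser. The equations with $p\mid n_i$ can be solved by inspection. The others define an \'etale $k$-algebra, whose Dedekind zeta function continues the Euler product meromorphically. The order of each pole is then bounded by an average of numbers of fixed points, and the triangle inequality locates the poles of highest order. Partial fractions give the asymptotic formula for all homomorphisms $\Gamma_k\to G$, and that formula itself shows that almost all of them are surjective.

Several ingredients of \cite{He} are therefore not needed. These are frobenian functions, Artin $L$-functions, the theorems of Chebotarev and Grunwald--Wang, the structure theorem for higher unit groups, Tauberian theorems allowing branch points, and M\"obius inversion over subgroups with its comparison of exponents.

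\subsection{Existing results}
Wright \cite{Wright} counted abelian extensions by discriminant when the characteristic does not divide $|G|$, and introduced the weighted average. Lagemann \cite{Lag12,Lag15} counted abelian $p$-extensions by conductor. For abelian $p$-groups and other heights, Darda and Yasuda \cite{DY} obtain orders of magnitude. Gundlach \cite{Gundlach} obtains rational generating functions, and also points out a correction needed in \cite{Lag15}. Periodic leading constants over function fields are discussed by Loughran and Santens \cite[\S7.5]{LS26}. The only earlier treatment of Theorem~\ref{main} for general $G$ that we know is \cite{He}.

We borrow several ideas, although we prove each of them where it is used. The decomposition into Euler products goes back to \cite{Wright,Wood}. We use the form due to Frei, Loughran and Newton \cite{FLN18,FLN22}, as does \cite{He}. The case $x=\one$ of Lemma~\ref{count} and the role of the set $J$ are known; see \cite{Lag15,KM,He}. Differentials are used to control $p$-th powers in \cite{Lag12} and \cite[\S2]{Gundlach}; compare \cite[Lem.~4.4]{He}. Forcing surjectivity by local conditions is a standard device; see \cite{Wood}.

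The closest precedent for our main step is the work of Alberts \cite{Alberts} on discriminants over number fields, where branch points are avoided by using Artin $L$-functions of twisted permutation representations. The point here is that, for the conductor, an ordinary permutation representation suffices, and the same equations \eqref{kummer} also handle wild ramification.

\subsection{Notations and conventions}
Homomorphisms are continuous, and $\bar k$ is a separable closure of $k$. At a place $v$ we write $\OO_v=\F_v[[\pi_v]]$ and $q_v=|\F_v|=q^{\deg v}$. ``Almost all $v$'' means all but finitely many. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. Implied constants never depend on $v$, $z$ or $M$. We give $\Gamma_k$ its Haar probability measure, and write $\deg\colon\Gamma_k\to\Gal(\bar\F_q/\F_q)=\widehat\Z$ for the natural surjection.

Beyond elementary facts such as Hensel's lemma, we use the following.
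\begin{enumerate}
\item[(F1)] \cite[Chs.~VI, VII]{CF} The Artin maps give compatible identifications $\Hom(\Gamma_k,G)=\Hom(\A^*/k^*,G)$ and $BG[k_v]=\Hom(k_v^*,G)$, where $\A^*$ is the idele group. We have $\Phi=\prod_v\Phi_v$ and $\Phi_v(\chi)=q_v^{\cond(\chi)}$, where $\cond(\chi)$ is the least $j\geq0$ such that $\chi|_{\OO_v^*}$ factors through $(\OO_v/\pi_v^j)^*$.
\item[(F2)] \cite[Ch.~14]{Rosen} For every large enough finite set of places $S$, the ring $\OO_S$ of $S$-integers has trivial class group, and $\OO_S^*\cong\F_q^*\times\Z^{|S|-1}$.
\item[(F3)] \cite[Thms.~5.9, 5.10]{Rosen} If a function field $K$ has constant field $\F_{q^m}$, then $\zeta_K(s)=P(u)/((1-u)(1-q^mu))$. Here $u=q^{-ms}$, and $P$ is a polynomial whose roots have absolute value $q^{-m/2}$.
\item[(F4)] \cite[Ch.~4]{Stich} If $u\in k$ is not a $p$-th power, then the differential $du$ is non-zero, so $du/d\pi_v\in\OO_v^*$ for almost all $v$.
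\end{enumerate}

\section{Kummer equations over global function fields}

\subsection{Zeta functions}
Let $Y$ be a finite set with a continuous action of $\Gamma_k$, and let $\rho_Y(\sigma)$ be the number of fixed points of $\sigma$. Each orbit determines a finite extension $K/k$, the fixed field of a stabiliser. Let $Z_Y(z)$ be the product of the functions $\zeta_K(s)$ over the orbits, written in the variable $z=q^{1-s}$. Thus
\begin{equation}\label{euler}
Z_Y(z)=\prod_vZ_{Y,v}(z),\qquad Z_{Y,v}(z)=\prod_{w\mid v}\bigl(1-(z/q)^{[\F_w:\F_q]}\bigr)^{-1},
\end{equation}
where $w$ runs over the places of these fields. For unramified $v$, exactly $\rho_Y(\Frob_v)$ of the places $w\mid v$ have $\F_w=\F_v$. We write $Z_k$ when $Y$ is a point.

\begin{lemma}\label{zeta}
The function $Z_Y$ is rational. In the disc $|z|<q^{1/2}$ it has no zeros, and its poles are roots of unity. The order of its pole at a root of unity $\omega$ is
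\[
\int_{\Gamma_k}\rho_Y(\sigma)\,\omega^{\deg\sigma}\,d\sigma.
\]
\end{lemma}

\begin{proof}
We may assume that $Y$ is a single orbit. Let $\F_{q^m}$ be the constant field of $K$. By (F3), $Z_Y$ has no zeros in the disc, and its poles there are simple poles at the $m$-th roots of unity. The stabiliser $\Gamma_y$ of $y\in Y$ has measure $1/|Y|$, and $\deg\Gamma_y=m\widehat\Z$. So the integral equals $\sum_{y\in Y}\int_{\Gamma_y}\omega^{\deg\sigma}d\sigma=[\omega^m=1]$.
\end{proof}

\subsection{Kummer equations}
Fix an isomorphism $G=\prod_{i=1}^r\mu_{n_i}(\CC)$, where the $n_i>1$ are prime powers. Call $i$ \emph{wild} if $p\mid n_i$, and \emph{tame} otherwise. For $x\in(k^*)^r$, put
\[
Y_x=\prod_{i\text{ tame}}\{y\in\bar k:y^{n_i}=x_i\},\qquad \rho_x=\rho_{Y_x}.
\]
For $\one=(1,\dots,1)$, the set $Y_\one$ is a group isomorphic to $G_t$, and it acts simply transitively on each $Y_x$. An element of $\Gamma_k$ of degree $d\in\Z_{\geq1}$ acts on $Y_\one$ as the $q^d$-th power map. A point of order $\alpha$ in $Y_\one$ has field of definition $k(\mu_\alpha)$. Hence $Y_\one$ has $D$ orbits, and as $|J|=p^{e-f}$ we have
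\begin{equation}\label{LviaZ}
L(s)=Z_k(q^{1-s})^{-\varepsilon}\,Z_{Y_\one}(q^{1-s})^{|J|}.
\end{equation}

\begin{lemma}\label{fixed}
Let $x\in(k^*)^r$.
\begin{enumerate}
\item For each $\sigma\in\Gamma_k$, either $\rho_x(\sigma)=\rho_\one(\sigma)$, or $\rho_x(\sigma)=0$ and $\rho_\one(\sigma)\geq2$.
\item If $x_i\notin k^{*n_i}$ for some tame $i$, then $\rho_x(\sigma)=0$ for some $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every non-empty fibre of the map $Y_x\to Y_\one$, $y\mapsto\sigma y/y$, has $\rho_\one(\sigma)$ elements. The fibre over the identity has $\rho_x(\sigma)$ elements. If that fibre is empty, then the map is not injective, since $|Y_x|=|Y_\one|$.

(2) Write $n=n_i$ and let $y^n=x_i$. If $y\notin k(\mu_n)$, choose $\sigma$ fixing $k(\mu_n)$ and moving $y$. It then moves every $n$-th root of $x_i$. If $y\in k(\mu_n)$, choose $\sigma$ of degree $1$. It generates $\Gal(k(\mu_n)/k)$, so any root fixed by $\sigma$ would lie in $k$.
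\end{proof}

For each wild $i$ with $x_i\notin k^{*n_i}$, let $m_i<n_i$ be the largest power of $p$ with $x_i\in k^{*m_i}$. Let $h(x)$ be the least of these $m_i$, and put $h(x)=p^e$ if there are none. Thus $1\leq h(x)\leq p^e$, and $h(x)=p^e$ exactly when $x_i\in k^{*n_i}$ for all wild $i$.

\section{Local Fourier transforms}

We use the variable $z=q^{a-s}$ for Dirichlet series, and write $t_v=q_v^{-s}=q_v^{-a}z^{\deg v}$. For a homomorphism $\chi=(\chi_i)$ with values in $G$, put $\langle\chi,x\rangle=\prod_i\chi_i(x_i)$.

In this section $x\in(k^*)^r$ is fixed, and $v$ is a place at which all the $x_i$ are units. Define
\begin{equation}\label{localFT}
\widehat f_v(x;z)=\sum_{\chi\in\Hom(\OO_v^*,G)}\langle\chi,x\rangle\,t_v^{\cond(\chi)}.
\end{equation}

\subsection{Counting solutions}
Let $\nu_{x,v}(j)$ be the number of solutions of \eqref{kummer} in $(\OO_v/\pi_v^j)^r$, so that $\nu_{x,v}(0)=1$. If $u$ lies in a finite abelian group $A$, then
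\[
\sum_{\chi\in\Hom(A,\mu_n(\CC))}\chi(u)=|A/A^n|\cdot[u\in A^n]=\#\{y\in A:y^n=u\},
\]
where $A^n$ is the subgroup of $n$-th powers. Taking $A=(\OO_v/\pi_v^j)^*$ gives $\sum_{\cond(\chi)\leq j}\langle\chi,x\rangle=\nu_{x,v}(j)$. Therefore
\begin{equation}\label{poincare}
\widehat f_v(x;z)=(1-t_v)\sum_{j\geq0}\nu_{x,v}(j)\,t_v^j.
\end{equation}

For $j\geq1$, put $\kappa(j)=aj-\sum_i(j-\lceil j/p^{e_i}\rceil)$, so that $\kappa(1)=a$. Substituting the definition of $a$ gives
\[
\kappa(j)=\Bigl\lceil\frac j{p^e}\Bigr\rceil+\sum_{i\geq2}\Bigl(\Bigl\lceil\frac j{p^{e_i}}\Bigr\rceil-\frac j{p^{e_i}}\Bigr)\in p^{-e}\Z .
\]
The sum is non-negative, and it vanishes exactly when $p^f\mid j$. Hence
\begin{equation}\label{kappa}
\kappa(j)\geq j/p^e\ \text{ for all }j,\qquad \kappa(j)=1\ \text{ for }j\in J,\qquad \kappa(j)\geq1+p^{-e}\ \text{ for }j\notin J.
\end{equation}

\begin{lemma}\label{count}
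We have $\nu_{x,v}(j)\leq|G_t|\,q_v^{aj-\kappa(j)}$ for all $j\geq1$. For almost all $v$,
\[
\nu_{x,v}(j)=[j\leq h(x)]\;\rho_x(\Frob_v)\,q_v^{aj-\kappa(j)}\qquad(1\leq j\leq p^e).
\]
\end{lemma}

\begin{proof}
By Hensel's lemma, the tame equations together have $\rho_x(\Frob_v)\leq|G_t|$ solutions modulo $\pi_v^j$.

Let $i$ be wild and write $n=n_i$. As $y^n-1=(y-1)^n$, we have $y^n\equiv1\bmod\pi_v^j$ if and only if $y\equiv1\bmod\pi_v^{\lceil j/n\rceil}$. So $y^n\equiv x_i\bmod \pi_v^j$ has either no solution or $q_v^{j-\lceil j/n\rceil}$ solutions. The product of the latter numbers over the wild $i$ is $q_v^{aj-\kappa(j)}$.

It remains to decide solubility, which is clear if $x_i\in k^{*n}$. Otherwise $x_i=u^m$, where $m=m_i<n$ and $u\in k$ is not a $p$-th power. By (F4), for almost all $v$ we have $u=u_0+u_1\pi_v+\cdots$ with $u_1\neq0$, and so
\[
x_i=u_0^m+u_1^m\pi_v^m+\cdots.
\]
The $n$-th powers in $\OO_v$ form the subring $\F_v[[\pi_v^n]]$. Thus $x_i$ is an $n$-th power modulo $\pi_v^j$ if and only if $j\leq m$.
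\end{proof}

\subsection{The leading terms}
Fix $\eta>0$ so small that $\theta=(1-\eta)(1+p^{-e})>1$, and put $R=q^{\eta/p^e}>1$. Note that $2(1-\eta)\geq\theta$, so $\eta<1/2$. For $j\in J$, define
\[
g_{x,j}(\sigma)=[j\leq h(x)]\,\rho_x(\sigma)-[j=1].
\]

\begin{proposition}\label{local}
The series \eqref{localFT} converges absolutely and uniformly for $|z|\leq R$. On this disc, for almost all $v$,
\begin{equation}\label{expansion}
\widehat f_v(x;z)=1+\frac1{q_v}\sum_{j\in J}g_{x,j}(\Frob_v)\,z^{j\deg v}+O(q_v^{-\theta}).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{kappa} we have $|z|^{j\deg v}\leq q_v^{\eta\kappa(j)}$. So Lemma~\ref{count} gives
\[
|\nu_{x,v}(j)t_v^j|\leq|G_t|\,q_v^{-(1-\eta)\kappa(j)}\quad(j\geq1),\qquad |t_v|\leq q_v^{-(1-\eta)\kappa(1)}.
\]
Again by \eqref{kappa},
\[
\sum_{j\geq 1,\ j\notin J}q_v^{-(1-\eta)\kappa(j)}\leq p^eq_v^{-\theta}+\sum_{j>p^e}q_v^{-(1-\eta)j/p^e}=O(q_v^{-\theta}).
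\]
This proves convergence, since at most $\nu_{\one,v}(j)$ homomorphisms have $\cond(\chi)=j$.

Now multiply out \eqref{poincare}. The terms $\nu_{x,v}(j)t_v^j$ with $j\geq1$ and $j\notin J$ contribute $O(q_v^{-\theta})$, and those with $j\in J$ are given by Lemma~\ref{count}. The term $-t_v$ equals $-z^{\deg v}/q_v$ if $1\in J$, and is $O(q_v^{-\theta})$ otherwise. The remaining terms contribute $O(q_v^{-2(1-\eta)})$.
\end{proof}

\section{Poisson summation and global Fourier transforms}

\subsection{Poisson summation}
Define $\widetilde N$ and $\widetilde N_{av}$ in the same way as $N$ and $N_{av}$, but without requiring surjectivity. Fix a box $W$, and put
\[
F_W(z)=\sum_{M\geq0}\widetilde N(k,G,W,q^M)\,q^{-aM}z^M.
\]
Choose $S$ as in (F2) and containing every $v$ with $W_v\neq BG[k_v]$. Let $X\subseteq(\OO_S^*)^r$ be a set of representatives for $\prod_i\OO_S^*/\OO_S^{*n_i}$, with $\one\in X$. Then $|X|=|\F_q^*\otimes G|\,|G|^{|S|-1}$. Any root of an $S$-unit that lies in $k$ is an $S$-unit. So every $x\in X\setminus\{\one\}$ has a coordinate $x_i\notin k^{*n_i}$.

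For $x\in X$ we keep the definition \eqref{localFT} when $v\notin S$. When $v\in S$ we put instead
\[
\widehat f_v(x;z)=\frac1{|G|}\sum_{\chi\in W_v}\langle\chi,x\rangle\,t_v^{\cond(\chi)}.
\]
Each homomorphism $\OO_v^*\to G$ has $|G|$ extensions to $k_v^*$, all with the same conductor. So this series also converges absolutely and uniformly for $|z|\leq R$, by Proposition~\ref{local} for $x=\one$. For the same reason,
\begin{equation}\label{tau}
\widehat f_v(\one;1)=\tau_v(W_v)\qquad\text{for every }v.
\end{equation}

\begin{proposition}\label{poisson}
As formal power series in $z$,
\[
F_W(z)=\frac{|G|}{|\F_q^*\otimes G|}\sum_{x\in X}\widehat f(x;z),\qquad\text{where}\quad\widehat f(x;z)=\prod_v\widehat f_v(x;z).
\]
\end{proposition}

\begin{proof}
Let $\A_S^*=\prod_{v\in S}k_v^*\times\prod_{v\notin S}\OO_v^*$. As $\OO_S$ has trivial class group, $\A^*/k^*=\A_S^*/\OO_S^*$. A homomorphism $\A_S^*\to G$ is a family $(\chi_v)_v$ of homomorphisms on the factors, almost all trivial. Only finitely many families have a given value of $\sum_v\cond(\chi_v)\deg v$. By orthogonality, $|X|^{-1}\sum_{x\in X}\prod_v\langle\chi_v,x\rangle$ is $1$ if the family is trivial on $\OO_S^*$, and $0$ otherwise. Multiply this by $\prod_vt_v^{\cond(\chi_v)}$ and sum over the families with $\chi_v\in W_v$ for $v\in S$. By (F1), we get $F_W(z)=|X|^{-1}|G|^{|S|}\sum_x\widehat f(x;z)$.
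\end{proof}

\subsection{Analytic continuation}
For $x\in X$, define the rational function
\[
\Theta_x(z)=Z_k(z)^{-\varepsilon}\prod_{j\in J,\ j\leq h(x)}Z_{Y_x}(z^j).
\]
Let $\Theta_{x,v}$ be its Euler factor at $v$, as given by \eqref{euler}.

\begin{proposition}\label{continuation}
The product $H_x(z)=\prod_v\widehat f_v(x;z)/\Theta_{x,v}(z)$ converges absolutely and uniformly for $|z|\leq R$. Hence $\widehat f(x;z)=H_x(z)\Theta_x(z)$ is meromorphic for $|z|<R$. It has finitely many poles there, all at roots of unity. The order of its pole at a root of unity $\omega$ is at most the integer
\[
b_x(\omega)=\sum_{j\in J}\int_{\Gamma_k}g_{x,j}(\sigma)\,\omega^{j\deg\sigma}\,d\sigma.
\]
\end{proposition}

\begin{proof}
For $|z|\leq R$ and $1\leq j\leq p^e$ we have $|z^j|\leq q^\eta<q^{1/2}$. So by \eqref{euler} the functions $\Theta_{x,v}^{\pm1}$ are holomorphic on the disc and bounded independently of $v$. Moreover, for any $Y$ and almost all $v$,
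\[
Z_{Y,v}(z^j)=1+\rho_Y(\Frob_v)\,z^{j\deg v}/q_v+O(q_v^{-2(1-\eta)}).
\]
As $\varepsilon=[1\in J]$, it follows that $\Theta_{x,v}$ also has the expansion \eqref{expansion}. Thus $\widehat f_v/\Theta_{x,v}=1+O(q_v^{-\theta})$, which gives the convergence. The assertions about poles follow from Lemma~\ref{zeta}, applied to each factor of $\Theta_x$.
\end{proof}

\subsection{The poles of highest order}

\begin{proposition}\label{poles}
Let $x\in X$ and let $\omega$ be a root of unity. Then $b_x(\omega)\leq b$. If equality holds, then either
\begin{enumerate}
\item $x=\one$ and $\omega^{B_0}=1$, or
\item $x\neq\one$, $\omega=-1$ and $(k,G)$ is exceptional.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{fixed}(1) gives $|g_{x,j}|\leq g_{\one,j}$. Therefore $b_x(\omega)\leq b_\one(1)=|J|D-\varepsilon=b$. Suppose that equality holds. The integrands are locally constant, so
\begin{equation}\label{equality}
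g_{x,j}(\sigma)\,\omega^{j\deg\sigma}=g_{\one,j}(\sigma)\qquad\text{for all }j\in J,\ \sigma\in\Gamma_k.
\end{equation}

Let $x=\one$. For $j\in J$ with $j\geq2$ we have $g_{\one,j}\geq1$, so taking $\deg\sigma=1$ gives $\omega^j=1$. If $1\in J$ and $\ell$ is a prime dividing $|G_t|$, take $\deg\sigma=[k(\mu_\ell):k]$. Then $g_{\one,1}(\sigma)\geq\ell-1$, so $\omega^{[k(\mu_\ell):k]}=1$. Hence $\omega^{B_0}=1$.

Let $x\neq\one$. By Lemma~\ref{fixed}(2), either $h(x)<p^e$ or $\rho_x(\sigma_0)=0$ for some $\sigma_0$. If $e\geq1$, then in both cases $g_{x,p^e}$ vanishes somewhere, whereas $g_{\one,p^e}\geq1$. This contradicts \eqref{equality}. So $p\nmid|G|$, the element $\sigma_0$ exists, and \eqref{equality} reads
\[
(\rho_x(\sigma)-1)\,\omega^{\deg\sigma}=\rho_\one(\sigma)-1.
\]
Whenever $\rho_x(\sigma)=0$, this forces $\rho_\one(\sigma)=2$ and $\omega^{\deg\sigma}=-1$. Taking $\sigma=\sigma_0$ shows that $\omega\neq1$ and that $|G|$ is even. Points of order $2$ in $Y_\one$ are rational, so $\rho_\one\geq2$ everywhere. Consequently $\omega^{\deg\sigma}=1$ whenever $\rho_x(\sigma)\neq0$. It follows that $\omega=-1$, that $\rho_x(\sigma)=0$ exactly when $\deg\sigma$ is odd, and that $\rho_\one(\sigma)=2$ for all such $\sigma$.

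In particular, for every odd $d\geq1$, exactly two elements of $G$ are killed by $q^d-1$. So $[k(\mu_\ell):k]$ is even for each odd prime $\ell$ dividing $|G|$, and the Sylow $2$-subgroup is cyclic, say of order $n$. Finally, take $\sigma$ of degree $1$ and a point $y\in Y_x$ fixed by $\sigma^2$. Then $\xi=\sigma y/y\in Y_\one$ satisfies $\xi^{q+1}=\sigma^2y/y=1$. If $\xi=\beta^{1-q}$ with $\beta\in Y_\one$, then $\sigma$ would fix $\beta y$. So $\xi$ lies outside the subgroup of $(q-1)$-th powers, which has index $2$. The order of $\xi$ is therefore divisible by $n$, and $n\mid q+1$.
\end{proof}

Case (2) is the one missed in \cite[Prop.~4.7]{He}, where the comparison of means controls the order of the singularity only at the real point $s=a$. It matters for every exceptional pair, as the next result shows. This result is not used in the proofs of the theorems.

\begin{proposition}\label{parity}
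If $(k,G)$ is exceptional, then the conductor of every $\varphi\in\Hom(\Gamma_k,G)$ has even degree.
\end{proposition}

\begin{proof}
Let $\chi$ be the component of $\varphi$ in the Sylow $2$-subgroup, and let $\gamma\in\F_q^*$ be a non-square. As $p\nmid|G|$, each $\varphi_v|_{\OO_v^*}$ factors through $\F_v^*$.

If $\deg v$ is even, then $\gamma$ is a $(q+1)$-th power in $\F_{q^2}\subseteq\F_v$, so $\chi_v(\gamma)=1$. If $\deg v$ is odd, then only two elements of $G$ are killed by $q_v-1$. So $\varphi_v$ is ramified exactly when $\chi_v$ induces the quadratic character of $\F_v^*$, and $\gamma$ is a non-square in $\F_v$. In both cases $\chi_v(\gamma)=(-1)^{\cond(\varphi_v)\deg v}$. Since $\gamma\in k^*$, the product of these values over all $v$ is $1$.
\end{proof}

\section{The asymptotic formula and its leading constant}

\subsection{Counting homomorphisms}
By Propositions~\ref{poisson}, \ref{continuation} and \ref{poles}, the function $F_W$ is meromorphic for $|z|<R$. It has finitely many poles there, all roots of unity and all of order at most $b$. Those of order $b$ satisfy $\omega^B=1$.

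Subtracting the principal parts leaves a function holomorphic for $|z|<R$, whose Taylor coefficients decay exponentially. The coefficient of $z^M$ in $(1-z/\omega)^{-m}$ is $\binom{M+m-1}{m-1}\omega^{-M}$. Hence
\[
\frac{\widetilde N(k,G,W,q^M)}{q^{aM}}=\frac{M^{b-1}}{(b-1)!}\sum_{\omega^B=1}C_\omega\,\omega^{-M}+O(M^{b-2}),
\]
where $C_\omega=\lim_{z\to\omega}(1-z/\omega)^bF_W(z)$. Averaging over $B$ consecutive values of $M$ removes the terms with $\omega\neq1$, up to an error $O(M^{b-2})$.

By Proposition~\ref{poles}, only $x=\one$ contributes to $C_1$. So
\[
C_1=\frac{|G|}{|\F_q^*\otimes G|}\,H_\one(1)\,\lim_{z\to1}(1-z)^b\,\Theta_\one(z).
\]
The Euler factors in \eqref{LviaZ} give $\Theta_{\one,v}(1)=\lambda_v$. With \eqref{tau}, this shows that $H_\one(1)=\prod_v\lambda_v^{-1}\tau_v(W_v)$. This product converges absolutely and has positive factors, so it is positive.

The function $Z_{Y_\one}$ has a pole of order $D$ at $1$, so $Z_{Y_\one}(z^j)\sim j^{-D}Z_{Y_\one}(z)$ as $z\to1$. Using \eqref{LviaZ} and $1-q^{1-s}\sim(s-1)\log q$, we obtain
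\[
\lim_{z\to1}(1-z)^b\,\Theta_\one(z)=\Bigl(\prod_{j\in J}\frac1j\Bigr)^D(\log q)^bL^*.
\]
Here $L^*>0$, because $L(s)$ is positive for $s>1$ and has a pole of order exactly $b$ at $1$. Thus $C_1/(b-1)!=c(k,G,W)>0$, and for every box $W$,
\begin{equation}\label{allhoms}
\widetilde N_{av}(k,G,W,q^M)=c(k,G,W)\,q^{aM}M^{b-1}+O(q^{aM}M^{b-2}).
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Let $\PP_v=\tau_v/\tau_v(BG[k_v])$ and $\PP=\prod_v\PP_v$. Then $\PP$ is the probability measure proportional to $\tau_\Phi$, and for every box $W$,
\begin{equation}\label{ratio}
c(k,G,W)=c(k,G)\,\PP(W).
\end{equation}
Let $H$ be a proper subgroup of $G$. The conductor of $\chi\in\Hom(k_v^*,G)$ depends only on $\chi|_{\OO_v^*}$, so $\chi(\pi_v)$ is uniformly distributed on $G$ under $\PP_v$. Hence $\PP_v(\Hom(k_v^*,H))\leq1/2$.

For any finite set of places $T$, every $\varphi\in\Hom(\Gamma_k,H)$ lies in the box
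\[
\prod_{v\in T}\Hom(k_v^*,H)\times\prod_{v\notin T}BG[k_v],
\]
which has probability at most $2^{-|T|}$. Apply \eqref{allhoms} and \eqref{ratio} to this box, and let first $M$ and then $|T|$ tend to infinity. This shows that such $\varphi$ contribute $o(q^{aM}M^{b-1})$ to $\widetilde N_{av}(k,G,q^M)$. There are finitely many $H$, so
\[
\widetilde N_{av}(k,G,W,q^M)-N_{av}(k,G,W,q^M)=o(q^{aM}M^{b-1}).
\]
The theorem now follows from \eqref{allhoms}.\qed

\section{Equidistribution}

Write $P_M(W)=N_{av}(k,G,W,q^M)/N_{av}(k,G,q^M)$. By Theorem~\ref{main}, this is a probability measure for all large $M$.

\subsection{Proof of Theorem \ref{easyED}}
By Theorem~\ref{main} and \eqref{ratio}, we have $P_M(W)\to\PP(W)$ for every box $W$. For the box in Theorem~\ref{easyED}, $\PP(W)$ is the stated product.\qed

\subsection{Proof of Theorem \ref{ED}}
This is the standard portmanteau argument, as in \cite[\S6]{He} and \cite[\S9]{LS24}. Enumerate the places. Call a box a \emph{cylinder} if it is obtained by fixing the first $n$ coordinates, for some $n\geq0$. The cylinders form a countable basis of the topology, and any two are nested or disjoint. So an open set $U$ is the countable disjoint union of the maximal cylinders that it contains. Applying Theorem~\ref{easyED} to finitely many of them at a time gives $\liminf_MP_M(U)\geq\PP(U)$.

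Take for $U$ the interior $W^\circ$ of $W$, and then the complement of its closure $\overline W$. This gives
\[
\PP(W^\circ)\leq\liminf_{M\to\infty}P_M(W)\leq\limsup_{M\to\infty}P_M(W)\leq\PP(\overline W).
\]
The two ends agree when the boundary of $W$ has measure zero.\qed

\end{document}
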